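\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\mathbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}

\begin{document}

\begin{frontmatter}

\title{Free products and undecidability for varieties of $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Powell and Tsinakis asked in which varieties of lattice-ordered groups the free product preserves decidability of the word problem. We show that the trivial variety is the only one. In fact, there is a single $3$-generated abelian $\ell$-group $\m G$ with decidable word problem such that, in every nontrivial variety, the free product of two copies of $\m G$ has undecidable word problem.

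We further construct a finitely presented $\ell$-group with decidable word problem whose free product with $\Z$ has undecidable word problem. This happens in every variety containing $\A^3$, where $\A$ is the abelian variety, and in particular in the varieties of all $\ell$-groups and of normal-valued $\ell$-groups. Finally, we prove that free products in $\A^n$ preserve decidability for finitely presented factors only when $n=1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{lattice-ordered group} (\emph{$\ell$-group}) is a group with a lattice order that is invariant under multiplication on both sides; if the order is total, it is called an \emph{o-group}. As algebras in the language $(\wedge,\vee,\cdot,{}^{-1},1)$, the $\ell$-groups form a variety $\mathsf{LG}$. It has continuum-many subvarieties, and each nontrivial one contains the variety $\A$ of abelian $\ell$-groups. We write $\A^n$ for the variety of $\ell$-groups that have a series of $\ell$-ideals of length $n$ with abelian factors. All of the $\A^n$ are contained in the variety $\mathsf N$ of normal-valued $\ell$-groups. We refer to \cite{Da}, \cite{GHM}, \cite{Re} for this background.

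The \emph{free product} $\m G\sqcup_\V\m H$ of two members of a variety $\V$ is their coproduct in $\V$; see \cite{PT} for a survey. A finitely generated $\ell$-group has \emph{decidable word problem} if there is an algorithm that tells whether a given term in the generators is equal to $1$. Holland and McCleary \cite{HM} gave such an algorithm for free $\ell$-groups, by reducing the failure of an equation to a finite diagram of points in a chain. On the other hand, Glass and Gurevich \cite{GG} constructed a finitely presented $\ell$-group with undecidable word problem.

\medskip

For groups, the normal form theorem shows that a free product has decidable word problem whenever its factors do. Powell and Tsinakis asked in which varieties of $\ell$-groups the same is true. This is Problem~1.36 in the collection of Bludov, Glass, Kopytov and Medvedev \cite{BGKM}, where it is also identified as Problem~15 of the Black Swamp Problem Book.

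The comments in \cite{BGKM} list only positive cases. The first are $\A$ and the varieties of all nilpotent $\ell$-groups of a given class. They come from Kopytov's theorem that finitely presented nilpotent $\ell$-groups have decidable word problem, so they concern finitely presented factors. The other is $\mathsf{LG}$, for which \cite{BGKM} refers to work of Glass. We have not consulted that work, but Theorem~\ref{t:fp} below shows that the statement for $\mathsf{LG}$, as worded in \cite{BGKM}, is false even for finitely presented factors.

In Section~\ref{s:diagrams} we divide the varieties into two kinds. In a variety of the first kind there is an $n$ such that $n$-th powers behave locally like elements of an o-group. A variety of the second kind contains certain wreath products, as we show by transferring finite diagrams.

In Section~\ref{s:all} we answer the question of Powell and Tsinakis: \emph{no nontrivial variety has the property} (Theorem~\ref{t:main}). One $3$-generated abelian $\ell$-group $\m G$ is a counterexample for all of them. It encodes two computable sequences of irrational numbers, $(\alpha_e)$ and $(\beta_e)$. Its word problem only requires comparing these numbers with rationals, which can be done effectively, whereas a term of the free product can test whether $\alpha_e=\beta_e$. The test is different for the two kinds of varieties.

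By Kopytov's theorem, a counterexample for all nontrivial varieties cannot be finitely presented. In Section~\ref{s:fp} we show that in large varieties a finitely presented one exists. We construct a finitely presented $\ell$-group $\m P\in\A^2$ with decidable word problem such that $\m P\sqcup_\V\Z$ has undecidable word problem whenever $\A^3\subseteq\V$ (Theorem~\ref{t:fp}). With a different second factor we also cover $\A^2$ (Theorem~\ref{t:A2}). We do not determine all of the varieties that preserve decidability for finitely presented factors.

\section{Diagrams and wreath products}\label{s:diagrams}

In this section we fix notation and establish the division of varieties that is used in Section~\ref{s:all}. The standard facts that we recall can be found in \cite{Da}.

\subsection{Actions and signs}

An \emph{action} of an $\ell$-group on a chain is a homomorphism into the $\ell$-group of automorphisms of the chain, ordered pointwise. We write actions on the right. By Holland's theorem \cite{Ho}, every $\ell$-group has a faithful action. The \emph{sign} of an element $a$ at a point $p$ is $1$, $0$ or $-1$, according to whether $pa>p$, $pa=p$ or $pa<p$. In the first case we say that $a$ \emph{raises} $p$. We write $a^+:=a\vee1$. Thus $(a_1\wedge\cdots\wedge a_m)^+$ moves $p$ iff every $a_i$ raises $p$.

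Every term can be effectively rewritten in the form $\bigvee_i\bigwedge_jw_{ij}$, where the $w_{ij}$ are group words. The sign of the term at a point is then the corresponding maximum of minima of the signs of the $w_{ij}$. This gives a convenient way of defining homomorphisms.

\begin{lemma}\label{l:signs}
Let $\m L$ be an $\ell$-group generated by a tuple $\bar a$, and let $\bar b$ be a tuple of automorphisms of a chain $\Omega$. Assume that for every $q\in\Omega$ there is a point $p$, in some action of $\m L$, such that for all group words $w$ the sign of $w(\bar b)$ at $q$ equals the sign of $w(\bar a)$ at $p$. Then $\bar a\mapsto\bar b$ extends to a homomorphism.
\end{lemma}

\begin{proof}
If $u$ is a term and $u(\bar a)=1$, then $u(\bar a)$ has sign $0$ at every such $p$. So $u(\bar b)$ has sign $0$ at every $q$, i.e., $u(\bar b)=1$.
\end{proof}

A proper convex $\ell$-subgroup $M$ is \emph{prime} if its right cosets form a chain, where $Ma\leq Mb$ iff $a\leq mb$ for some $m\in M$. The $\ell$-group acts on this chain by right multiplication. The meet of two positive elements outside a prime is again outside it, and the minimal primes have trivial intersection. If $N(M)$ is the normalizer of a prime $M$, then the order of cosets makes $N(M)/M$ an o-group, since $a\leq mb$ implies $ca\leq(cmc^{-1})cb$.

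Pairwise commuting elements generate an abelian $\ell$-subgroup, and every abelian $\ell$-group is a subdirect product of abelian o-groups. We write abelian o-groups additively, and we will need the following well-known fact about them.

\begin{lemma}\label{l:linear}
A quantifier-free formula in the language of $\ell$-groups that is satisfiable in some abelian o-group is satisfiable in $\Z$.
\end{lemma}

\begin{proof}
Over abelian o-groups, the formula is equivalent to a disjunction of finite systems of homogeneous linear equations and strict inequalities with integer coefficients. A solution in an o-group is also a solution in its divisible hull. Fourier--Motzkin elimination then shows that there is a solution in $\Q$, and we clear denominators.
\end{proof}

Given abelian o-groups $D_1,\dots,D_n$, we order $D_1\lex\cdots\lex D_n$ lexicographically, with the first coordinate most significant. We denote by $\m W(D_1,\dots,D_n)$ the \emph{wreath product} consisting of the maps on this chain that add to each coordinate an amount depending only on the preceding coordinates. It is an $\ell$-group under the pointwise order. The maps that fix the first $i$ coordinates, for $0\leq i\leq n$, form a series of $\ell$-ideals with abelian factors, so $\m W(D_1,\dots,D_n)\in\A^n$.

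\subsection{Two kinds of varieties}

A variety is called \emph{quasi-representable} if there exists $n\in\Z^+$ such that, in each of its members, all $n$-th powers normalize all minimal primes. The next two lemmas are a form of a known dichotomy in the theory of $\ell$-group varieties (see \cite{Re}). We prove the version we need, using diagrams in the manner of \cite{HM}.

\begin{lemma}\label{l:disjoint}
If $\V$ is not quasi-representable and $N\in\Z^+$, then there are $\m L\in\V$ and $a,t\in L$ such that $a>1$ and $a\wedge t^{-i}at^i=1$ for $1\leq i\leq N$.
\end{lemma}

\begin{proof}
There are $\m L\in\V$, $t\in L$ and a minimal prime $M$ that is not normalized by $t^{N!}$. For $1\leq i\leq N$, the minimal prime $M_i:=t^{-i}Mt^i$ is therefore different from $M$, hence incomparable with it. Choose positive elements $u_i\in M_i\setminus M$ and $v_i\in M\setminus M_i$, and set
\[
b_i:=u_i(u_i\wedge v_i)^{-1},\qquad c_i:=v_i(u_i\wedge v_i)^{-1}.
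\]
Then $b_i\wedge c_i=1$. As $u_i\wedge v_i\in M\cap M_i$, we also have $b_i\notin M$ and $c_i\notin M_i$. So $a:=\bigwedge_{i=1}^N(b_i\wedge t^ic_it^{-i})$ is a positive element outside $M$, and $1\leq a\wedge t^{-i}at^i\leq b_i\wedge c_i=1$.
\end{proof}

\begin{lemma}\label{l:wreath}
If $\V$ is not quasi-representable, then $\m W(D,\Z)\in\V$ for every abelian o-group $D$.
\end{lemma}

\begin{proof}
We show that an equation $\bigvee_i\bigwedge_jw_{ij}=1$ that fails in $\m W(D,\Z)$ also fails in $\V$. Suppose that it fails at a point $q$ for the maps $f_1,\dots,f_m$, where
\[
(d,j)f_r=(d+\delta_r,\ j+\gamma_r(d)).
\]
Let $\Delta$ be the finite set of images of $q$ under the initial subwords of the $w_{ij}$, including the empty word, and let $S$ be the set of first coordinates of points of $\Delta$. The subgroup $D'$ generated by $S$ and the $\delta_r$ is free abelian of finite rank. Applying Lemma~\ref{l:linear} to a basis, we obtain a group homomorphism $\pi:D'\to\Z$ that is strictly increasing on $S$.

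Take $N$ larger than the diameter of $\pi[S]$, and take $\m L,a,t$ as in Lemma~\ref{l:disjoint}. In a faithful action of $\m L$, let $p$ be a point raised by $a$, and let $I$ be the convex hull of $\{pa^j:j\in\Z\}$. The element $a_i:=t^{-i}at^i$ preserves the interval $It^i$ and raises all of its points. If $0<|i-i'|\leq N$, then $a_i\wedge a_{i'}=1$, so $a_{i'}$ fixes $It^i$ pointwise. In particular, $I$ and $It$ are disjoint. Replacing $t$ by $t^{-1}$ if necessary, we may assume that $I<It$; hence $It^i<It^{i+1}$ for all $i$. Consequently, the map
\[
\iota(d,j):=pa^jt^{\pi(d)}\qquad(d\in D',\ j\in\Z)
\]
is strictly increasing on $\Delta$. We define
\[
f_r':=\Big(\prod_{d\in S}a_{\pi(d)}^{\gamma_r(d)}\Big)\,t^{\pi(\delta_r)}\in L.
\]
For $d\in S$, only the factor indexed by $d$ in this product can move a point of $It^{\pi(d)}$, so $\iota(d,j)f_r'=\iota((d,j)f_r)$. Thus $\iota$ carries each $f_r$-step between points of $\Delta$ to an $f_r'$-step, and hence does the same for the inverse steps. It follows that $w_{ij}(\bar f')$ has the same sign at $\iota(q)$ as $w_{ij}(\bar f)$ has at $q$. Therefore the equation fails in $\m L$.
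\end{proof}

\section{Undecidability in every nontrivial variety}\label{s:all}

We now define the $\ell$-group $\m G$ and show that its word problem is decidable. Then we study $\m G\sqcup_\V\m G$ for each of the two kinds of varieties.

\subsection{The abelian $\ell$-group $\m G$}

We fix a set $K\subseteq\N$ that is recursively enumerable but not recursive, together with an effective enumeration of it without repetitions. Following the usual proof that equality of computable reals is undecidable, we set $\varepsilon_e:=2^{-T-2}$ if $e$ is enumerated at step $T\in\N$, and $\varepsilon_e:=0$ if $e\notin K$. We define
\[
\alpha_e:=e+\sqrt2-1,\qquad\beta_e:=\alpha_e+\varepsilon_e.
\]
These numbers are irrational, they lie in $(e,e+1)$, and they can be computed to any precision, uniformly in $e$. Moreover, $\alpha_e<\beta_e$ if $e\in K$, and $\alpha_e=\beta_e$ otherwise.

Let $\m G$ be the $\ell$-subgroup of the direct power $(\R\lex\Z)^{\N\times\{+,-\}}$ generated by the elements $x,y,z$ with the following coordinates:
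\[
\begin{array}{c|ccc}
 & x & y & z\\ \hline
(e,+) & (1,0) & (\alpha_e,0) & (0,1)\\
(e,-) & (1,0) & (\beta_e,0) & (0,-1)
\end{array}
\]
Each coordinate gives an action of $\m G$ on $\R\lex\Z$ by translations, so we may speak of the sign of an element at a coordinate.

\begin{lemma}\label{l:Gdec}
The word problem of $\m G$ is decidable.
\end{lemma}

\begin{proof}
Consider a group word $x^ay^bz^c$. If $(a,b)=(0,0)$, its sign at $(e,\pm)$ is that of $\pm c$. Otherwise, its signs at $(e,+)$ and $(e,-)$ are those of $a+b\alpha_e$ and $a+b\beta_e$. These numbers are nonzero, so their signs can be found by approximation. In all cases, the two signs do not depend on $e$ once $e>|a|$. Therefore, to decide whether a term $\bigvee_i\bigwedge_jw_{ij}$ has sign $0$ at all coordinates, it suffices to inspect a finite set of coordinates that can be computed from the term.
\end{proof}

\begin{lemma}\label{l:toZ}
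There is a homomorphism $\m G\to\Z$ with $x,z\mapsto0$ and $y\mapsto1$.
\end{lemma}

\begin{proof}
Let $u$ be a term with $u(x,y,z)=1$ in $\m G$. Projecting the coordinate $(e,+)$ onto $\R$ gives $u(1,\alpha_e,0)=0$ for all $e$. Term functions on $\R$ are positively homogeneous and continuous, so $u(0,1,0)=\lim_eu(1/\alpha_e,1,0)=0$.
\end{proof}

For $e\in\N$, we define the terms
\[
\sigma_e:=z\wedge yx^{-e}\wedge x^{e+1}y^{-1},\qquad
\tau_e:=z^{-1}\wedge yx^{-e}\wedge x^{e+1}y^{-1}.
\]
The only coordinate at which $\sigma_e$ has sign $1$ is $(e,+)$, and the only one at which $\tau_e$ has sign $1$ is $(e,-)$.

\begin{lemma}\label{l:gap}
If $e\in K$, then there are $a,b\in\Z^+$ such that the following hold for every point $p$ in every action of $\m G$.
\begin{enumerate}
\item If $\sigma_e$ raises $p$, then $py^b\leq px^a$.
\item If $\tau_e$ raises $p$, then $px^{a+1}\leq py^b$.
\end{enumerate}
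\end{lemma}

\begin{proof}
Choose $a,b$ with $\alpha_e<a/b<(a+1)/b<\beta_e$. Checking coordinates, we see that $\sigma_e\wedge y^bx^{-a}\leq1$ and $\tau_e\wedge x^{a+1}y^{-b}\leq1$ in $\m G$. We obtain (1) and (2) by evaluating these inequalities at $p$.
\end{proof}

\subsection{Comparing two irrationals in a free product}

In $\m G\sqcup_\V\m G$ we mark the elements of the second factor with a prime. In the quasi-representable case, we compare the ratio of $y$ to $x$ with the ratio of $y'$ to $x'$ at a single point.

\begin{lemma}\label{l:onepoint}
Let $\V$ be a nontrivial quasi-representable variety, with exponent $n$ as in the definition. Then
\[
u_e:=\big(\sigma_e\wedge\tau_e'\wedge(x')^nx^{-n}\wedge y^n(y')^{-n}\big)^+
\]
is equal to $1$ in $\m G\sqcup_\V\m G$ iff $e\in K$.
\end{lemma}

\begin{proof}
Assume that $e\in K$ and $u_e\neq1$. Then some minimal prime $M$ of the free product omits $u_e$, so all four meetands of $u_e$ raise the point $M$ in the chain of cosets. Let $X,Y,X',Y'$ be the images of $x^n,y^n,(x')^n,(y')^n$ in the o-group $N(M)/M$. The last two meetands give $X<X'$ and $Y'<Y$. Also $1\leq X'$, since $1\leq x'$.

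Take $a,b$ from Lemma~\ref{l:gap}. By (1), we have $My^bx^{-a}\leq M$, hence $M(y^bx^{-a})^n\leq M$. As $x$ and $y$ commute, this says that $Y^b\leq X^a$. In the same way, (2) applied to the second factor yields $(X')^{a+1}\leq(Y')^b$. Therefore
\[
(Y')^b<Y^b\leq X^a\leq(X')^{a+1}\leq(Y')^b,
\]
a contradiction.

Now assume that $e\notin K$, and write $\alpha:=\alpha_e=\beta_e$. We map the first factor to $\R\lex\Z$ by the projection at $(e,+)$, and the second by
\[
x'\mapsto(1,1),\qquad y'\mapsto(\alpha,-1),\qquad z'\mapsto(0,-1).
\]
Since $\alpha$ is irrational, each group word has the same sign under this assignment as it has at $(e,-)$. So the assignment extends to a homomorphism by Lemma~\ref{l:signs}. As $\R\lex\Z\in\A\subseteq\V$, we get a homomorphism on the free product. It sends $\sigma_e$ and $\tau_e'$ to $(0,1)$, and the other two meetands to $(0,n)$. Hence $u_e\neq1$.
\end{proof}

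For the remaining varieties, we compare the ratios of $y$ to $x$ at two nearby points. The second factor serves only to pass from one point to the other.

\begin{lemma}\label{l:twopoints}
Let $\V$ be a variety that is not quasi-representable. Then
\[
v_e:=\big(\sigma_e\wedge y'\wedge x(y')^{-1}\wedge y'\tau_e(y')^{-1}\big)^+
\]
is equal to $1$ in $\m G\sqcup_\V\m G$ iff $e\in K$.
\end{lemma}

\begin{proof}
In any action of the free product, $v_e$ moves a point $p$ iff the point $q:=py'$ satisfies
\begin{equation}\label{e:config}
p<q<px,\qquad p<p\sigma_e,\qquad q<q\tau_e.
\end{equation}
If $e\in K$, then \eqref{e:config} and Lemma~\ref{l:gap} would give
\[
qx^{a+1}\leq qy^b<pxy^b=py^bx\leq px^{a+1}<qx^{a+1},
\]
which is impossible. So $v_e=1$, by Holland's theorem.

Assume that $e\notin K$, and write $\alpha:=\alpha_e=\beta_e$. Consider the subgroups $D_0:=\Z+\Z\alpha$ and $D:=\frac12\Z+\Z\alpha$ of $\R$; note that $\frac12\notin D_0$. On $D\lex\Z$ we define
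\[
(d,j)x=(d+1,j),\quad(d,j)y=(d+\alpha,j),\quad
(d,j)z=\begin{cases}(d,j+1)&\text{if }d\in D_0,\\(d,j-1)&\text{if }d\notin D_0.\end{cases}
\]
These maps commute and belong to $\m W(D,\Z)$. The sign of a group word at $(d,j)$ is its sign at the coordinate $(e,+)$ if $d\in D_0$, and its sign at $(e,-)$ otherwise. By Lemma~\ref{l:signs}, we obtain a homomorphism $\m G\to\m W(D,\Z)$. By Lemma~\ref{l:toZ}, there is a homomorphism on the second factor that sends $y'$ to the map $(d,j)\mapsto(d+\frac12,j)$. Since $\m W(D,\Z)\in\V$ by Lemma~\ref{l:wreath}, the two combine into an action of the free product. The points $p=(0,0)$ and $q=(\frac12,0)$ satisfy \eqref{e:config}, so $v_e\neq1$.
\end{proof}

\begin{theorem}\label{t:main}
The $3$-generated abelian $\ell$-group $\m G$ has decidable word problem, and $\m G\sqcup_\V\m G$ has undecidable word problem for every nontrivial variety $\V$ of $\ell$-groups. Therefore, free products preserve decidability of the word problem only in the trivial variety.
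\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{l:Gdec}. For fixed $\V$, the terms in Lemmas~\ref{l:onepoint} and~\ref{l:twopoints} can be computed from $e$. So one of these lemmas reduces $K$ to the word problem of $\m G\sqcup_\V\m G$.
\end{proof}

\section{Finitely presented factors}\label{s:fp}

In this section we replace the sequences $(\alpha_e)$ and $(\beta_e)$ by the orbits of a single piecewise-linear map, which can be described by finitely many relations. Conjugation by a generator $s$ will run a machine, and a halting run will force an element $g$ to lie locally below some power of an element $h$. A term of $\m P$ can only require that $g$ exceed a bounded power of $h$. In contrast, a term of $\m P\sqcup_\V\Z$ can require that $g$ exceed all of them.

\subsection{From a counter machine to a piecewise-linear map}

The simulation of machines by piecewise-linear maps is standard; see \cite{KCG}. We need a version in which an input is specified by strict inequalities and every point has a non-halting predecessor. A function on a cube is called \emph{rational piecewise-linear} if it is affine, with rational coefficients, on each simplex of some finite triangulation with rational vertices. For $d\geq2$ and $e\in\N$, we set
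\[
U_e:=\{\xi\in[0,1]^d:\ \tfrac14<\xi_1<\tfrac38\text{ and }\tfrac12<4^e\xi_2<1\}.
\]

\begin{lemma}\label{l:machine}
For some $d\geq2$, there are rational piecewise-linear functions $f:[0,1]^d\to[0,1]^d$ and $\varphi:[0,1]^d\to[0,1]$ with the following properties.
\begin{enumerate}
\item If $e\in K$, then there is $N$ such that $\varphi(f^N(\xi))>0$ for all $\xi\in U_e$.
\item If $e\notin K$, then $\varphi(f^n(\xi))=0$ for all $\xi\in U_e$ and $n\in\N$.
\item Every rational point of $[0,1]^d$ is $f(\xi)$ for some rational $\xi$ with $\varphi(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every recursively enumerable set is the halting set of a counter machine \cite{Mi}. So there is a machine with $m$ counters and instructions $1,\dots,l$ that, started at instruction $1$ with counters $(e,0,\dots,0)$, reaches the halting instruction $l$ iff $e\in K$. Each other instruction either increments a counter, or tests a counter for zero and decrements it if it is nonzero. In each case it specifies the next instruction.

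Let $d:=m+2$, and choose rationals $\frac12=\rho_0<\rho_1<\dots<\rho_l=1$. We write points of the cube as $(\xi_1,\xi_2,\kappa_1,\dots,\kappa_m)$. Instruction $j$ is represented by $\xi_1=\rho_j$, and the value $r$ of counter $i$ by $\kappa_i=2^{-r}$. We first define $f$ on the following boxes; coordinates that are not mentioned are left unchanged.
\begin{itemize}
\item[(a)] If $\xi_1\leq\frac18$, multiply $\xi_1$ by $8$.
\item[(b)] If $\frac14\leq\xi_1\leq\frac38$, set $\xi_1$ to $\rho_0$ and all $\kappa_i$ to $1$.
\item[(c)] If $\xi_1=\rho_0$ and $\xi_2\leq\frac14$, multiply $\xi_2$ by $4$ and halve $\kappa_1$. If $\xi_1=\rho_0$ and $\xi_2\geq\frac12$, set $\xi_1$ to $\rho_1$.
\item[(d)] Suppose that $\xi_1=\rho_j$, where $1\leq j<l$. If instruction $j$ increments counter $i$, halve $\kappa_i$. If it tests counter $i$, keep $\kappa_i$ on the box $\kappa_i=1$ and double it on the box $\kappa_i\leq\frac12$. In each case, set $\xi_1$ to represent the next instruction.
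\end{itemize}
These are finitely many pairwise disjoint closed rational boxes, and $f$ maps each of them affinely into the cube. Take a rational triangulation of the cube in which the boxes are subcomplexes. We send the vertices outside the boxes to the origin and extend $f$ affinely over each simplex. Finally, we set $\varphi(\xi):=\max(0,\xi_1-\rho_{l-1})$.

Property (3) follows from (a). A point of $U_e$ undergoes (b) once, the first rule of (c) exactly $e$ times, and the second rule of (c) once. It then represents the initial configuration of the machine on input $e$, and from there on $f$ simulates the machine by (d). During this process, $\varphi$ becomes positive exactly when instruction $l$ is reached. This proves (1) and (2).
\end{proof}

We fix an integer $c\geq4$ such that the affine pieces of $c\varphi$ and of the components $cf_i$ of $cf$ have integer coefficients. A continuous piecewise-linear function on a cube is a maximum of minima of its affine pieces \cite{Ov}. By homogenizing these pieces, we obtain terms $F_1,\dots,F_d,\Phi$ in $d+1$ variables such that, over $\Q$,
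\begin{equation}\label{e:terms}
F_i(\eta\xi,\eta)=c\eta f_i(\xi),\qquad\Phi(\eta\xi,\eta)=c\eta\varphi(\xi)
\end{equation}
for all rational $\xi\in[0,1]^d$ and $\eta\geq0$.

\subsection{Decidability for $\m P$}

Let $\m P$ be the $\ell$-group presented in $\mathsf{LG}$ by the generators $\bar x=(x_1,\dots,x_d)$, $h$, $k$, $g$, $s$ and the following finitely many relations, where $1\leq i\leq d$:
\begin{itemize}
\item[(R1)] $x_1,\dots,x_d,h,k,g$ commute pairwise;
\item[(R2)] $1\leq x_i\leq h$, \ $h\wedge k=1$, \ $1\leq g$;
\item[(R3)] $\Phi(\bar x,h)\wedge gh^{-1}\leq1$;
\item[(R4)] $sx_is^{-1}=F_i(\bar x,h)$, \ $shs^{-1}=h^c$, \ $sks^{-1}=k^2$, \ $sgs^{-1}=g^2$;
\item[(R5)] $h\vee k\vee g\leq s$.
\end{itemize}
We denote by $\m B_0$ the abelian $\ell$-subgroup generated by $\bar x,h,k,g$, and we call a term in these generators a \emph{base term}.

\begin{lemma}\label{l:structure}
The $\ell$-group $\m P$ belongs to $\A^2$. Its word problem reduces to deciding which base terms are equal to $1$.
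\end{lemma}

\begin{proof}
By (R4), we have $sB_0s^{-1}\subseteq B_0$. So $B:=\bigcup_{m\in\N}s^{-m}B_0s^m$ is an abelian $\ell$-subgroup that is normalized by $s$. Set $o:=h\vee k\vee g$. By (R2), every element of $B_0$ lies below a power of $o$. By (R4) and (R5), for every $n\in\N$ we have
\[
o^{2^n}=h^{2^n}\vee k^{2^n}\vee g^{2^n}\leq s^nos^{-n}\leq s.
\]
Thus all elements of $B_0$, and by conjugation all elements of $B$, lie below $s$. For $b\in B$, it follows that $(bs^n)^+$ equals $bs^n$ if $n>0$, equals $b^+$ if $n=0$, and equals $1$ if $n<0$. Hence the subgroup $B\langle s\rangle$ is an $\ell$-subgroup, so it is all of $P$. These formulas and (R4) also allow us to rewrite any term effectively as $(s^{-m}as^m)s^n$, where $a$ is a base term.

Sending $s$ to $1\in\Z$ and the other generators to $0$ respects the relations. The resulting homomorphism $\m P\to\Z$ has kernel $B$, so $\m P\in\A^2$. It also shows that $(s^{-m}as^m)s^n=1$ iff $n=0$ and $a=1$.
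\end{proof}

Let $D$ be an abelian o-group. We name the entries of a tuple $v\in D^{d+3}$ by $v=(\bar x_v,h_v,k_v,g_v)$, and we call $v$ \emph{legal} if it satisfies (R2) and (R3), read additively. We also define
\[
\Psi(v):=\big(F_1(\bar x_v,h_v),\dots,F_d(\bar x_v,h_v),\ ch_v,\ 2k_v,\ 2g_v\big).
\]
Conjugating (R2) and (R3) by $s^n$ shows that, if $v$ is the image of $(\bar x,h,k,g)$ under a homomorphism $\m B_0\to D$, then
\begin{equation}\label{e:legal}
\Psi^n(v)\text{ is legal for all }n\in\N.
\end{equation}
This involves infinitely many conditions. The next lemma shows that finitely many of them suffice to certify that a base term is nontrivial.

\begin{lemma}\label{l:certificate}
A base term $a$ is different from $1$ in $\m P$ iff there are $v\in\Q^{d+3}$ and $N\in\N$ such that
\begin{enumerate}
\item $a(v)\neq0$,
\item $v,\Psi(v),\dots,\Psi^N(v)$ are legal, and
\item $h_v=0$ or $2^Ng_v\leq c^Nh_v$.
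\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $v$ and $N$ satisfy (1)--(3), and set $v_n:=\Psi^n(v)$ for $n\in\N$. Since $f$ maps the cube into itself, all of the $v_n$ satisfy (R2). For $n\geq N$, condition (3) gives $h_{v_n}=0$ or $g_{v_n}\leq h_{v_n}$, and each of these implies (R3). So all of the $v_n$ are legal.

Every legal rational tuple can be written as $(\eta\xi,\eta,\kappa,\gamma)$ with $\xi\in[0,1]^d$ rational. By Lemma~\ref{l:machine}(3), there is a rational $\xi'$ with $f(\xi')=\xi$ and $\varphi(\xi')=0$. By \eqref{e:terms}, the tuple $(\eta\xi'/c,\eta/c,\kappa/2,\gamma/2)$ is a legal preimage of the given one under $\Psi$. We can therefore extend our sequence to legal tuples $(v_n)_{n\in\Z}$ with $\Psi(v_n)=v_{n+1}$.

On $\Z\lex\Q$, let $(n,r)s:=(n+1,r)$, and let each other generator act at $(n,r)$ by adding to $r$ the corresponding entry of $v_n$. Relations (R1) and (R5) are clear, (R2) and (R3) hold by legality, and (R4) holds because $\Psi(v_n)=v_{n+1}$. In this action of $\m P$, the term $a$ moves $(0,0)$. Hence $a\neq1$.

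Conversely, assume that $a\neq1$. Then $a$ has nonzero image under some homomorphism from $\m B_0$ to an abelian o-group $D$. This gives $v\in D^{d+3}$ satisfying (1) and \eqref{e:legal}. If $h_v=0$, or if $g_v\leq Ch_v$ for some $C\in\N$, then (3) holds for large $N$, since $c>2$.

In the remaining case, $h_v>0$, $k_v=0$ and $g_v>Ch_v$ for all $C\in\N$; we will replace $g_v$ by a smaller value. Write $a$ as a join of meets of linear forms with integer coefficients. Let $C$ be an integer larger than twice the sum of the absolute values of all these coefficients, and let $v(\gamma)$ be $v$ with its last entry replaced by $\gamma$. At $v(\gamma)$, the difference of any two of the forms has the value $m\gamma+\lambda$, where $m\in\Z$ and $\lambda\in D$ are independent of $\gamma$, and $|\lambda|<Ch_v$. Its sign is thus constant for $\gamma\geq Ch_v$. So, for all such $\gamma$, the value $a(v(\gamma))$ is given by a single linear form. If this form vanished at both $v(Ch_v)$ and $v((C+1)h_v)$, then its last coefficient would be $0$, and it would vanish at $v$ as well. Hence one of these two tuples satisfies (1). Lowering the last entry to a nonnegative value preserves \eqref{e:legal}, so we are back in the previous case.

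We have found $N$ and a tuple over $D$ satisfying (1)--(3). For fixed $N$ these conditions form a quantifier-free formula, so Lemma~\ref{l:linear} provides a rational tuple.
\end{proof}

\begin{corollary}\label{c:Pdec}
The word problem of $\m P$ is decidable.
\end{corollary}

\begin{proof}
The set of base terms equal to $1$ is recursively enumerable, since $\m P$ is finitely presented. Its complement is recursively enumerable by Lemma~\ref{l:certificate}. So the set is recursive, and Lemma~\ref{l:structure} applies.
\end{proof}

\subsection{Undecidability for the free products}

For $e\in\N$, we define the base term
\[
\theta_e:=x_1^4h^{-1}\wedge h^3x_1^{-8}\wedge x_2^{2\cdot4^e}h^{-1}\wedge hx_2^{-4^e}.
\]
For a legal rational tuple $v$, we have $\theta_e(v)>0$ iff $h_v>0$ and $\bar x_v/h_v\in U_e$.

\begin{lemma}\label{l:halting}
Let $e\in\N$.
\begin{enumerate}
\item If $e\in K$, then there is $C\in\Z^+$ such that, in every action of $\m P$, each point $p$ raised by $\theta_e$ satisfies $pg\leq ph^C$.
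\item If $e\notin K$, then there are rational points $\xi^{(n)}\in[0,1]^d$, for $n\in\Z$, such that $\xi^{(0)}\in U_e$, $f(\xi^{(n)})=\xi^{(n+1)}$ and $\varphi(\xi^{(n)})=0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $N$ from Lemma~\ref{l:machine}(1), and set $C:=c^N$. Suppose that $v$ is a rational tuple such that $v$ and $\Psi^N(v)$ are legal and $\theta_e(v)>0$. By \eqref{e:terms}, $\Phi$ is strictly positive at $\Psi^N(v)$. So (R3) gives $2^Ng_v\leq c^Nh_v$, and hence $g_v\leq Ch_v$. By Lemma~\ref{l:linear}, the same implication holds over every abelian o-group. Since $\m B_0$ is a subdirect product of abelian o-groups, \eqref{e:legal} yields $\theta_e\wedge gh^{-C}\leq1$ in $\m P$. We evaluate this inequality at $p$.

(2) Choose a rational $\xi^{(0)}\in U_e$. Use Lemma~\ref{l:machine}(2) for $n\geq0$, and Lemma~\ref{l:machine}(3) repeatedly for $n<0$.
\end{proof}

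\begin{theorem}\label{t:fp}
The finitely presented $\ell$-group $\m P$ has decidable word problem, and $\m P\sqcup_\V\Z$ has undecidable word problem for every variety $\V$ containing $\A^3$.
\end{theorem}

\begin{proof}
The first claim is Corollary~\ref{c:Pdec}, and $\m P\in\V$ by Lemma~\ref{l:structure}. Let $t$ be the positive generator of the factor $\Z$. We show that
\[
w_e:=(\theta_e\wedge t\wedge gt^{-1}\wedge tkt^{-1})^+
\]
is equal to $1$ iff $e\in K$. In any action of the free product, $w_e$ moves $p$ iff the point $q:=pt$ satisfies
\begin{equation}\label{e:config2}
p<q<pg,\qquad p<p\theta_e,\qquad q<qk.
\end{equation}
Assume that $e\in K$ and that \eqref{e:config2} holds. As $h\wedge k=1$, the element $h$ fixes $q$. By Lemma~\ref{l:halting}(1), we get $pg\leq ph^C<qh^C=q$, a contradiction. So $w_e=1$.

Assume that $e\notin K$, and take the points $\xi^{(n)}$ from Lemma~\ref{l:halting}(2). We define elements of $\m W(\Z,\Q,\Q)$ as follows:
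\begin{gather*}
(n,a,r)s=(n+1,a,r),\qquad(n,a,r)g=(n,a+2^n,r),\\
(n,a,r)t=(n,a+\tfrac13,r).
\end{gather*}
If $a\in\Z[\frac12]$, then $k$ fixes $(n,a,r)$, while $h$ adds $c^n$ to $r$ and $x_i$ adds $c^n\xi_i^{(n)}$ to $r$. If $a\notin\Z[\frac12]$, then $k$ adds $2^n$ to $r$, while $h$ and the $x_i$ fix the point.

Adding $2^n$ preserves both $\Z[\frac12]$ and its complement, so (R1) holds. Relations (R2) and (R5) are clear. By \eqref{e:terms}, $\Phi(\bar x,h)$ acts as the identity, which gives (R3). Conjugation by $s$ as in (R4) replaces $n$ by $n+1$ in the amounts that are added, so (R4) follows from \eqref{e:terms} as well. Since $t$ is positive and $\m W(\Z,\Q,\Q)\in\A^3\subseteq\V$, we have an action of $\m P\sqcup_\V\Z$. The points $p=(0,0,0)$ and $q=(0,\frac13,0)$ satisfy \eqref{e:config2}, so $w_e\neq1$.
\end{proof}

The action in the last proof uses three coordinates. For $\A^2$ we make a comparison at a single point instead, as in Lemma~\ref{l:onepoint}. Let $\m H$ be presented in $\mathsf{LG}$ by the generators $g',h',s'$ and the relations
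\begin{gather*}
g'h'=h'g',\qquad1\leq h'\leq g'\leq s',\\
s'g'(s')^{-1}=(g')^2,\qquad s'h'(s')^{-1}=(h')^4.
\end{gather*}

\begin{theorem}\label{t:A2}
The finitely presented $\ell$-group $\m H$ belongs to $\A^2$ and has decidable word problem, and $\m P\sqcup_{\A^2}\m H$ has undecidable word problem.
\end{theorem}

\begin{proof}
The three group relations present the semidirect product $H_0=\Z[\frac12]^2\rtimes\Z$. We order it lexicographically by the exponents of $s'$, $g'$ and $h'$, in this order. This makes it an o-group in $\A^2$ that satisfies all the relations and has decidable word problem. In $\m H$, conjugating the inequalities by $(s')^n$ gives $(h')^{4^n}\leq(g')^{2^n}\leq s'$, hence also $(h')^{2^n}\leq g'$, for all $n\in\N$. It follows that the group homomorphism $H_0\to H$ sends positive elements to elements $\geq1$. Its image is therefore a chain, hence an $\ell$-subgroup, hence all of $H$. Since $H_0$ satisfies the relations, $\m H$ is isomorphic to this o-group.

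We claim that $w_e':=(\theta_e\wedge h'h^{-1}\wedge g(g')^{-1})^+$ is equal to $1$ in $\m P\sqcup_{\A^2}\m H$ iff $e\in K$. This free product has an abelian $\ell$-ideal that contains all commutators. In particular, the ideal contains $h^{c-1}$ and $(h')^3$, so by convexity it contains $h$ and $h'$. Thus $h$ and $h'$ commute.

Suppose that $e\in K$ and that $w_e'$ moves a point $p$ in some action. Then $ph<ph'$, and so $ph^C<p(h')^C$, where $C$ is as in Lemma~\ref{l:halting}(1). We obtain the contradiction
\[
pg'<pg\leq ph^C<p(h')^C\leq pg'.
\]

If $e\notin K$, take the points $\xi^{(n)}$ from Lemma~\ref{l:halting}(2), and set $D:=\Q\lex\Q$. On $\Z\lex D$, let both $s$ and $s'$ add $1$ to the first coordinate, and let $k$ act as the identity. At a point with first coordinate $n$, the other generators add the following elements of $D$ to the second coordinate:
\[
\begin{array}{ccccc}
g & g' & h & h' & x_i\\ \hline
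(2^n,0) & (2^{n-1},0) & (0,c^n) & (0,2\cdot4^n) & (0,c^n\xi_i^{(n)})
\end{array}
\]
The relations of $\m P$ are verified as in Theorem~\ref{t:fp}, and those of $\m H$ are immediate. As $\m W(\Z,D)\in\A^2$, this is an action of the free product. All three meetands of $w_e'$ raise the origin, so $w_e'\neq1$.
\end{proof}

\begin{corollary}
In each of the varieties $\mathsf{LG}$, $\mathsf N$ and $\A^n$, for $n\geq2$, there are two finitely presented $\ell$-groups with decidable word problem whose free product has undecidable word problem. There is no such pair in $\A$.
\end{corollary}

\begin{proof}
The presentations of $\m P$, $\m H$ and $\Z=\langle t\mid1\leq t\rangle$ in $\mathsf{LG}$ are also presentations in every variety that contains these $\ell$-groups. So the first claim follows from Theorems~\ref{t:fp} and~\ref{t:A2}. In $\A$, a free product of two finitely presented $\ell$-groups is finitely presented. A term is nontrivial in it iff the relations and the nonvanishing of the term can be satisfied together in an abelian o-group. This is decidable by the elimination procedure in the proof of Lemma~\ref{l:linear}.
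\end{proof}

\end{document}
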